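\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[Asymptotics of the principal Floquet exponent]
{A short proof of the asymptotic behavior of the principal Floquet exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principal Floquet exponent is the long-time decay rate of the positive solutions of a non-autonomous parabolic equation. Li, Lou and Wang recently determined its limits with respect to the frequency $\omega$ and the diffusion rate $d$ under Neumann boundary conditions, with a separate construction for each regime. We obtain all of these limits, under weaker hypotheses, from two integrations by parts and Poincar\'e's inequality. The exponent lies between the time average of the frozen elliptic eigenvalues and the eigenvalue of the time-averaged potential. It approaches the first as $\omega/\sqrt d\to0$ and the second as $\omega/\sqrt d\to\infty$, uniformly in $d$. The proof uses neither a comparison principle nor Harnack's inequality.

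\medskip
\noindent\textbf{Keywords}: Principal Floquet bundle; Asymptotic behavior; Energy estimate; Picone's identity.

\noindent\textbf{MSC (2020)}: 35P15; 35K20; 35B40.
\end{abstract}

\maketitle

\section{Introduction}

Whether a population can invade a habitat is usually decided by the sign of a principal eigenvalue. If the habitat varies in time without being periodic, the principal Floquet bundle takes over this role \cite{HP,CL,LLbook,BNR}. In the periodic case the influence of the parameters is well documented. Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP} treated small diffusion, Liu, Lou, Peng and Zhou \cite{LLPZ} studied the frequency, and Liu and Lou \cite{LiuLou} found that the joint limit is governed by the ratio $\omega/\sqrt d$. Without periodicity, Lam and Lou \cite{LL} analyzed large diffusion, and Li, Lou and Wang \cite{LLW} recently identified the limits in the other regimes, apart from the critical one $\omega\asymp\sqrt d\to0$. Our aim is a short and unified proof of their results.

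Let $\Omega\subset\R^N$ be a smooth bounded domain and $\delta\in(0,1)$. Let $A\in C^{2+\delta}(\Ob;\R^{N\times N})$ be symmetric and uniformly elliptic. We write $\av{g}=\fint_\Omega g\dd x$ and $|\xi|_A^2=\xi\cdot A\xi$. Denote by $\mathcal C$ the set of potentials $c$ that are locally $C^{\delta,\delta/2}$ on $\Ob\times\R$ and satisfy $\sup_t\|c(\cdot,t)\|_{C^\delta(\Ob)}<\infty$. For $c\in\mathcal C$ and $\omega,d>0$, the \textbf{normalized principal Floquet bundle} is the unique pair $(H,\varphi)\in C(\R)\times C^{2,1}(\Ob\times\R)$ with
\begin{equation}\label{eq:bundle}
\left\{
\begin{aligned}
&\omega\partial_t\varphi-d\dv(A\nabla\varphi)+c\varphi=H(t)\varphi&&\text{in }\Omega\times\R,\\
&\mathbf n\cdot A\nabla\varphi=0&&\text{on }\partial\Omega\times\R,\\
&\varphi>0\text{ on }\Ob\times\R,\qquad \av{\varphi(\cdot,t)}=1&&\text{for }t\in\R;
\end{aligned}
\right.
\end{equation}
see \cite{CL,LLbook} for its construction. (The normalization in \cite{LLW} changes $\varphi$ by the factor $|\Omega|$ and leaves $H$ unchanged.) Put
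\[
H_T=\fint_0^TH\dd t,\qquad
\underline\lambda_H=\liminf_{T\to\infty}H_T,\qquad
\overline\lambda_H=\limsup_{T\to\infty}H_T,\qquad
\hat c_T=\fint_0^Tc(\cdot,t)\dd t,
\]
and let $\mathscr C$ be the set of limit points of $\hat c_T$ in $C(\Ob)$ as $T\to\infty$. Let $\mu(d,m)$ be the principal Neumann eigenvalue of $-d\dv(A\nabla\,\cdot\,)+m$, with $\mu(0,m)=\min_{\Ob}m$ and $\mu(\infty,m)=\av m$. We shall compare $H_T$ with
\[
F_T(d)=\fint_0^T\mu(d,c(\cdot,t))\dd t\qquad\text{and}\qquad G_T(d)=\mu(d,\hat c_T).
\]

Two hypotheses will appear. The first is uniform continuity in time:
\begin{equation}\label{U}\tag{U}
\lim_{\tau\to0}\ \sup_{|t-s|\le\tau}\|c(\cdot,t)-c(\cdot,s)\|_\infty=0.
\end{equation}
It follows from the uniform H\"older condition (H3) of \cite{LLW}, and also from the boundedness of $\partial_tc$. For the second, set $\mathcal M_b(x,t;T)=t\,\hat b_T(x)-\int_0^tb(x,s)\dd s$. We ask that for every $\eps>0$ there be a function $b$, continuous on $\Ob\times[0,\infty)$ together with $\nabla b$, such that
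\begin{equation}\label{A}\tag{A}
\limsup_{T\to\infty}\fint_0^T\|c(\cdot,t)-b(\cdot,t)\|_\infty\dd t<\eps,
\qquad
\limsup_{T\to\infty}\ \sup_{\Ob\times[0,T]}|\nabla\mathcal M_b|_A^2<\infty.
\end{equation}
Hypothesis (H2) of \cite{LLW} bounds both $\nabla\mathcal M_c$ and $\dv(A\nabla\mathcal M_c)$, so it implies \eqref{A} with $b=c$. Their larger class $\mathscr X$, which allows an added term decaying as $t\to\infty$, satisfies \eqref{A} as well.

\subsection{Main results}

We begin with the estimates on which everything rests. Here $o(1)$ refers to $T\to\infty$ with all other quantities fixed.

\begin{theorem}\label{thm:est}
Let $c\in\mathcal C$ and $\eps>0$. The following hold for all $\omega,d>0$, with $C_\eps$ independent of $\omega$ and $d$.
\begin{enumerate}[{\rm (i)}]
\item $F_T(d)-o(1)\le H_T\le G_T(d)+o(1)$.
\item Under \eqref{A}, $\ H_T\ge G_T(d)-\eps-C_\eps\,d/\omega^2-o(1)$.
\item Under \eqref{U}, $\ H_T\le F_T(d)+\eps+C_\eps\,\omega^2/d+o(1)$.
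\end{enumerate}
\end{theorem}

Since $F_T(0)\le F_T(d)$ and $G_T(d)\le G_T(\infty)$, part (i) and Lemma \ref{lem:limits}(i) below give all the bounds of \cite[Theorem 1.3(i)]{LLW}.

We turn to the single and double limits. Say that $H_T$ \textbf{follows} a family $a_T$ in some limit of $(\omega,d)$ if
\[
\limsup_{T\to\infty}|H_T-a_T|\longrightarrow0
\]
in that limit. Then $\underline\lambda_H\to\liminf_Ta_T$ and $\overline\lambda_H\to\limsup_Ta_T$, and the same is true with $T$ restricted to any sequence $T_n\to\infty$.

\begin{theorem}\label{thm:main}
Let $c\in\mathcal C$.
\begin{enumerate}[{\rm (i)}]
\item {\rm(}The case $\omega\to0$, $d$ fixed{\rm)} Under \eqref{U}, $H_T$ follows $\fint_0^T\mu(d,c(\cdot,t))\dd t$.
\item {\rm(}The case $\omega\to\infty$, $d$ fixed{\rm)} Under \eqref{A}, $H_T$ follows $\mu(d,\hat c_T)$, and
\[
\underline\lambda_H\to\min_{\hat c\in\mathscr C}\mu(d,\hat c),\qquad
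\overline\lambda_H\to\max_{\hat c\in\mathscr C}\mu(d,\hat c).
\]
\item {\rm(}The case $d\to\infty$, $\omega$ varying arbitrarily{\rm)} $H_T$ follows $\fint_0^T\fint_\Omega c\dd x\dd t$.
\item {\rm(}The case $(d,\omega/\sqrt d)\to(0,\infty)${\rm)} Under \eqref{A}, $H_T$ follows $\min_{\Ob}\hat c_T$, and
\[
\underline\lambda_H\to\min_{x\in\Ob}\liminf_{T\to\infty}\hat c_T(x)=\min_{\hat c\in\mathscr C}\min_{\Ob}\hat c,\qquad
\overline\lambda_H\to\limsup_{T\to\infty}\min_{\Ob}\hat c_T=\max_{\hat c\in\mathscr C}\min_{\Ob}\hat c.
\]
\item {\rm(}The case $(d,\omega/\sqrt d)\to(0,0)${\rm)} Under \eqref{U}, $H_T$ follows $\fint_0^T\min_{\Ob}c(\cdot,t)\dd t$, and
\[
\underline\lambda_H\to\inf_{x(\cdot)}\liminf_{T\to\infty}\fint_0^Tc(x(t),t)\dd t,\qquad
\overline\lambda_H\to\inf_{x(\cdot)}\limsup_{T\to\infty}\fint_0^Tc(x(t),t)\dd t,
\]
where $x(\cdot)$ ranges over $C(\R;\Ob)$.
\end{enumerate}
The limits of $\underline\lambda_H$ and $\overline\lambda_H$ in {\rm(i)} and {\rm(ii)} are continuous and nondecreasing in $d$. As $d\to0$ they tend to those in {\rm(v)} and {\rm(iv)} respectively, and as $d\to\infty$ to those in {\rm(iii)}.
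\end{theorem}

Theorem \ref{thm:main} contains the asymptotic theorems of \cite{LLW}, as follows.
\begin{itemize}
\item Parts (i) and (ii) give their Theorem 1.6, and the last assertion gives their Corollary 1.8.
\item Part (iii) gives their Theorems 1.5(ii) and 1.9(i), with no additional hypothesis. It suffices here that $c-\av c\in\mathcal C$, because subtracting $\av{c(\cdot,t)}$ from $c$ changes neither $\varphi$ nor $H_T-\av{\hat c_T}$.
\item Part (iv) covers $d\to0$ with $\omega$ fixed, $(\omega,d)\to(\infty,0)$, and $(\omega,\omega/\sqrt d)\to(0,\infty)$. These are their Theorems 1.5(i), 1.9(ii) and 1.10(ii).
\item Part (v) gives their Theorem 1.10(i).
\end{itemize}
The extension to $\mathscr X$ (their Corollary 1.12) and the versions along sequences $T_n$ are included.

\subsection{Almost periodic potentials and other complements}

The next statement yields \cite[Theorem 1.14]{LLW}.

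\begin{corollary}\label{cor:ap}
If $c\in\mathcal C$ and $\{c(x,\cdot)\}_{x\in\Ob}$ is a uniformly almost periodic family, then \eqref{A} and \eqref{U} hold. In each case of Theorem \ref{thm:main} the family followed by $H_T$ converges as $T\to\infty$, so $\underline\lambda_H$ and $\overline\lambda_H$ both tend to its limit.
\end{corollary}

For completeness we also prove the remaining statements of \cite[Section 1.1]{LLW}, namely their Theorems 1.3(ii)--(iii), 1.7 and 1.11. None of them is needed for the results above.

\begin{theorem}\label{thm:compl}
Let $c,c_1,c_2\in\mathcal C$.
\begin{enumerate}[{\rm (i)}]
\item If $c_1\ge c_2$ for all large $t$, then $\liminf_T\,(H_T(c_1)-H_T(c_2))\ge0$, strictly if $\liminf_T\fint_0^T\av{c_1-c_2}\dd t>0$. If $\|c_1(\cdot,t)-c_2(\cdot,t)\|_\infty\to0$ as $t\to\infty$, then $H_T(c_1)-H_T(c_2)\to0$.
\item For fixed $d$ and any compact interval $J$, $\int_JH\dd t\to\int_J\mu(d,c(\cdot,t))\dd t$ as $\omega\to0$.
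\item As $(d,\omega/\sqrt d)\to(0,0)$, $H(t)\to\min_{\Ob}c(\cdot,t)$ locally uniformly in $t$, and uniformly on $\R$ under \eqref{U}. Hence $H_T\to F_T(0)$ for each $T>0$, uniformly in $T>0$ under \eqref{U}.
\end{enumerate}
\end{theorem}

We do not revisit the epidemic model of \cite[Chapter 9]{LLW}.

\subsection{Method and outline}

The proofs in \cite{LLW} develop a comparison principle for long-time limits and construct sub- and super-solutions regime by regime. They involve a boundary corrector, three auxiliary problems for large $d$, the time derivative of the frozen eigenfunctions, and a Harnack inequality with constant $e^{C/\sqrt d}$. We only multiply \eqref{eq:bundle} by $e^{2f/\omega}\varphi$ to get lower bounds, and by $\zeta^2/\varphi$ to get upper bounds.

Both multipliers are classical. The first is Davies' exponential weight \cite{Davies}, which we apply to the function $\mathcal M$ of \cite{LLW}. The second gives Picone's identity. For periodic coefficients they correspond to the two sides of the saddle-point formula of Bogosel, Mazari-Fouquer and Nadin \cite{BMN}, which builds on work of Heinze and Nadin. The bounds in Theorem \ref{thm:est}(i) are not new either. The upper one goes back to Hutson, Shen and Vickers \cite{HSV} (see also \cite{MS}), and the lower one is recorded for periodic problems in \cite[Proposition III.6]{Mier}.

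The step that replaces Harnack's inequality is in Section \ref{sec:slow}. As in Nash's work \cite{Nash}, the equation for $\ln\varphi$ controls $d\av{|\nabla\ln\varphi|_A^2}$. This term is discarded in \cite[Lemma 3.6]{LLW}. We keep it, and use it to pay for letting the test function vary in time.

Section \ref{sec:prelim} collects some elementary facts, and Sections \ref{sec:basic} and \ref{sec:asym} prove Theorems \ref{thm:est} and \ref{thm:main}. Sections \ref{sec:ap} and \ref{sec:harnack} deal with Corollary \ref{cor:ap} and Theorem \ref{thm:compl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\gamma=\|c\|_\infty$, $\|g\|=\av{g^2}^{1/2}$ and $\mathcal E(g)=\av{|\nabla g|_A^2}$. Poincar\'e's inequality reads $\|g-\av g\|^2\le P\,\mathcal E(g)$, with $P=P(\Omega,A)$. Fix a closed ball $\mathcal K$ of $C^\delta(\Ob)$ containing every $c(\cdot,t)$. It contains every $\hat c_T$, and it is compact in $C(\Ob)$.

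\subsection{The elliptic eigenvalue problem}
For $0\le d<\infty$ and $m\in C(\Ob)$, Rayleigh's formula states that
\[
\mu(d,m)=\inf_{\zeta\in\mathcal S}Q_{d,m}(\zeta),\qquad
Q_{d,m}(\zeta)=d\,\mathcal E(\zeta)+\av{m\zeta^2},\qquad
\mathcal S=\{\zeta\in C^1(\Ob):\|\zeta\|=1\}.
\]
So $\mu$ is nondecreasing in $d$ and in $m$, and $1$-Lipschitz in $m$ for the supremum norm.

\begin{lemma}\label{lem:mu}
One has $0\le\av m-\mu(d,m)\le4P\|m\|_\infty^2/d$. The function $\mu$ is uniformly continuous on the compact set $[0,\infty]\times\mathcal K$.
\end{lemma}

\begin{proof}
The choice $\zeta=1$ gives $\mu(d,m)\le\av m$. For any $\zeta\in\mathcal S$,
\[
\av m-\av{m\zeta^2}=\big\langle(\av m-m)(\zeta-\av\zeta)(\zeta+\av\zeta)\big\rangle
\le4\|m\|_\infty\sqrt{P\mathcal E(\zeta)}\le d\,\mathcal E(\zeta)+4P\|m\|_\infty^2/d.
\]
This proves the estimate, and with it continuity at $d=\infty$. As an infimum of affine functions, $\mu(\cdot,m)$ is concave, hence continuous on $(0,\infty)$. It is also upper semicontinuous and nondecreasing, hence continuous at $0$. Joint continuity follows from the Lipschitz bound in $m$.
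\end{proof}

Eigenfunctions may concentrate as $d\to0$, but almost minimizers can be kept bounded.

\begin{lemma}\label{lem:test}
For every $\eps>0$ there is $B>0$ such that, for all $d\ge0$ and $m\in\mathcal K$, some $\zeta\in\mathcal S$ satisfies $\zeta^2\le B$ and $Q_{d,m}(\zeta)\le\mu(d,m)+\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mu}, $\zeta=1$ works when $d$ exceeds some $D$. The sets $\{(d,m):Q_{d,m}(\zeta)<\mu(d,m)+\eps\}$, $\zeta\in\mathcal S$, form an open cover of $[0,D]\times\mathcal K$. So finitely many $\zeta$ suffice.
\end{proof}

\subsection{Long-time averages of the potential}
The following lemma only serves to rewrite the limiting values. Its identities are in \cite[Chapter 2]{LLW}, and the curve in (ii) is the one used there, after \cite{CCL}.

\begin{lemma}\label{lem:limits}
{\rm(i)} If $\Psi:\mathcal K\to\R$ is continuous, then
\[
\liminf_{T\to\infty}\Psi(\hat c_T)=\min_{\mathscr C}\Psi,\qquad
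\limsup_{T\to\infty}\Psi(\hat c_T)=\max_{\mathscr C}\Psi.
\]
Moreover $\min_{\hat c\in\mathscr C}\min_{\Ob}\hat c=\min_{x\in\Ob}\liminf_T\hat c_T(x)$.

{\rm(ii)} Under \eqref{U}, $\inf_{x(\cdot)}\liminf_T\fint_0^Tc(x(t),t)\dd t=\liminf_TF_T(0)$, and likewise for $\limsup$.
\end{lemma}

\begin{proof}
(i) Since $\mathcal K$ is compact, the limit points of $\Psi(\hat c_T)$ form the set $\Psi(\mathscr C)$. For the last identity, take $\Psi(m)=m(x)$ and exchange the two minima.

(ii) Every curve satisfies $\fint_0^Tc(x(t),t)\dd t\ge F_T(0)$. Given $\eps\in(0,1)$, choose $\tau$ so that $c$ varies by at most $\eps$ over times $\tau$. Let $x(\cdot)$ rest at a minimum point of $c(\cdot,k\tau)$ during $[k\tau,(k+1-\eps)\tau]$, $k\in\mathbb Z$, and then move within $\Ob$ to the next one. The difference $c(x(t),t)-\min c(\cdot,t)$ is at most $2\eps$ at rest and $2\gamma$ in motion. Thus $\fint_0^Tc(x(t),t)\dd t\le F_T(0)+2(1+\gamma)\eps$ for all $T$.
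\end{proof}

\section{Basic properties of $H$}\label{sec:basic}

This section establishes the two differential inequalities and proves Theorem \ref{thm:est}(i). Averaging \eqref{eq:bundle} over $\Omega$ shows that $H=\av{c\varphi}$, so $\min c(\cdot,t)\le H(t)$ and $|H|\le\gamma$. From now on $w=\ln\varphi$.

\begin{lemma}\label{lem:lower}
Let $J$ be an interval and $f\in C^1(\Ob\times J)$. Then on $J$,
\[
H\ge\mu\Big(d,\ c-\partial_tf-\frac d{\omega^2}|\nabla f|_A^2\Big)+\omega\ddt\ln\|e^{f/\omega}\varphi\|.
\]
\end{lemma}

\begin{proof}
Put $v=e^{f/\omega}\varphi$. By the symmetry of $A$,
\[
\nabla(e^{2f/\omega}\varphi)\cdot A\nabla\varphi
=\Big(\nabla v+\frac v\omega\nabla f\Big)\cdot A\Big(\nabla v-\frac v\omega\nabla f\Big)
=|\nabla v|_A^2-\frac{v^2}{\omega^2}|\nabla f|_A^2.
\]
Multiply \eqref{eq:bundle} by $e^{2f/\omega}\varphi$ and integrate by parts. The boundary term vanishes for every $f$, and
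\[
H\|v\|^2=\frac\omega2\ddt\|v\|^2+d\,\mathcal E(v)+\Big\langle\Big(c-\partial_tf-\frac d{\omega^2}|\nabla f|_A^2\Big)v^2\Big\rangle.
\]
Divide by $\|v\|^2$ and apply Rayleigh's formula.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\zeta\in\mathcal S$ and $t\in\R$,
\begin{equation}\label{eq:picone}
H\le Q_{d,c(\cdot,t)}(\zeta)+\omega\av{\zeta^2\partial_tw}.
\end{equation}
In addition,
\begin{equation}\label{eq:grad}
d\,\mathcal E(w)\le2\gamma+\omega\ddt\av w.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:bundle} by $\zeta^2/\varphi$ and integrate by parts. Since
\[
\nabla(\zeta^2/\varphi)\cdot A\nabla\varphi=|\nabla\zeta|_A^2-|\nabla\zeta-\zeta\nabla w|_A^2,
\]
we find
\[
H+d\av{|\nabla\zeta-\zeta\nabla w|_A^2}=Q_{d,c(\cdot,t)}(\zeta)+\omega\av{\zeta^2\partial_tw}.
\]
This gives \eqref{eq:picone}. The choice $\zeta=1$ gives \eqref{eq:grad}, as $\av c-H\le2\gamma$.
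\end{proof}

When these inequalities are integrated over $[0,T]$, the terms at time $T$ are needed from one side only, and the normalization $\av\varphi=1$ provides that side. Indeed $\|\varphi\|\ge1$ and $w\le\varphi$. Hence, for any weight with $0\le\rho(x,t)\le B$,
\begin{equation}\label{eq:ends}
\Big[\ln\|\varphi\|\Big]_0^T\ge-\ln\|\varphi(\cdot,0)\|,\qquad
\Big[\av{\rho w}\Big]_0^T\le B\big(1+\|w(\cdot,0)\|_\infty\big).
\end{equation}
The right-hand sides do not depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm:est}{\rm(i)}]
\textbf{Lower bound.} Average Lemma \ref{lem:lower} with $f=0$ over $[0,T]$ and use \eqref{eq:ends}.

\textbf{Upper bound.} Take $\zeta$ from Lemma \ref{lem:test} for $m=\hat c_T$, and average \eqref{eq:picone} over $[0,T]$. As $Q_{d,m}$ is affine in $m$, \eqref{eq:ends} yields
\[
H_T\le G_T(d)+\eps+\frac{\omega B}T\big(1+\|w(\cdot,0)\|_\infty\big).
\]
Here $B$ is independent of $T$, and $\eps>0$ is arbitrary.
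\end{proof}

\section{Asymptotic behavior of $H$}\label{sec:asym}

\subsection{Lower bound: large $\omega/\sqrt d$}

\begin{proof}[Proof of Theorem \ref{thm:est}{\rm(ii)}]
Take $b$ from \eqref{A}, and a constant $K$ such that $|\nabla\mathcal M_b|_A^2\le K$ on $\Ob\times[0,T]$ for all large $T$. Apply Lemma \ref{lem:lower} on $[0,T]$ with $f=-\mathcal M_b(\cdot,\cdot;T)$. This function vanishes at $t=0$ and at $t=T$, and
\[
c-\partial_tf=\hat c_T+(c-b)-(\hat c_T-\hat b_T).
\]
By \eqref{eq:ends} and the Lipschitz bound for $\mu$, we obtain for all large $T$
\[
H_T\ge G_T(d)-2\fint_0^T\|c(\cdot,t)-b(\cdot,t)\|_\infty\dd t-\frac{Kd}{\omega^2}-\frac\omega T\ln\|\varphi(\cdot,0)\|.
\]
The second term is eventually smaller than $2\eps$ in size, and $K$ is independent of $\omega$ and $d$. It remains to rename $\eps$.
\end{proof}

\subsection{Upper bound: small $\omega/\sqrt d$}\label{sec:slow}

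\begin{proof}[Proof of Theorem \ref{thm:est}{\rm(iii)}]
Choose $\tau>0$ with $\|c(\cdot,t)-c(\cdot,s)\|_\infty\le\eps$ for $|t-s|\le\tau$. For $k\in\mathbb Z$ let $\zeta_k$ be given by Lemma \ref{lem:test} for $m=c(\cdot,k\tau)$. Then
\[
Q_{d,c(\cdot,t)}(\zeta_k)\le\mu(d,c(\cdot,t))+3\eps\qquad\text{for }|t-k\tau|\le\tau.
\]
Let $\rho(\cdot,t)$ be the piecewise linear interpolation in $t$ of the values $\rho(\cdot,k\tau)=\zeta_k^2$. It satisfies
\[
0\le\rho\le B,\qquad|\partial_t\rho|\le B/\tau,\qquad\av{\partial_t\rho}=0.
\]
On $(k\tau,(k+1)\tau)$, take the corresponding convex combination of \eqref{eq:picone} for $\zeta_k$ and $\zeta_{k+1}$:
\[
H\le\mu(d,c(\cdot,t))+3\eps+\omega\ddt\av{\rho w}-\omega\av{w\,\partial_t\rho}.
\]
Because $\partial_t\rho$ has mean zero, the inequalities of Poincar\'e and Young give
\[
\omega|\av{w\,\partial_t\rho}|\le\frac{\omega B}\tau\sqrt{P\mathcal E(w)}
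\le\eps\,d\,\mathcal E(w)+C_\eps\frac{\omega^2}d,\qquad C_\eps=\frac{PB^2}{4\eps\tau^2}.
\]
Inserting \eqref{eq:grad}, we arrive at
\[
H\le\mu(d,c(\cdot,t))+(3+2\gamma)\eps+C_\eps\frac{\omega^2}d+\omega\ddt\av{(\rho+\eps)w}.
\]
Average over $[0,T]$ and apply \eqref{eq:ends} with the weight $\rho+\eps$. Neither $B$ nor $\tau$ depends on $\omega$ or $d$, so the assertion follows on renaming $\eps$.
\end{proof}

\subsection{The five limits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:est}, for every $\eps>0$,
\begin{align*}
\limsup_{T\to\infty}|H_T-F_T(d)|&\le\eps+C_\eps\,\omega^2/d&&\text{under \eqref{U}},\\
\limsup_{T\to\infty}|H_T-G_T(d)|&\le\eps+C_\eps\,d/\omega^2&&\text{under \eqref{A}}.
\end{align*}
With $d$ fixed, these give (i) and (ii). By Lemma \ref{lem:mu}, $F_T(d)$ and $G_T(d)$ are continuous in $d\in[0,\infty]$, uniformly in $T$. Letting $d\to0$ in the same two estimates therefore gives (v) and (iv). Theorem \ref{thm:est}(i) and Lemma \ref{lem:mu} show that
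\[
\limsup_{T\to\infty}|H_T-\av{\hat c_T}|\le4P\gamma^2/d\qquad\text{for every }\omega>0,
\]
which is (iii). The displayed forms of the limits come from Lemma \ref{lem:limits}. The last assertion holds because $F_T$ and $G_T$ are nondecreasing and equicontinuous on $[0,\infty]$, with $F_T(\infty)=G_T(\infty)=\av{\hat c_T}$.
\end{proof}

\section{Almost periodic potentials}\label{sec:ap}

Recall that a scalar almost periodic function has a mean value and is a uniform limit of trigonometric polynomials \cite[Chapter 3]{Fink}.

\begin{proof}[Proof of Corollary \ref{cor:ap}]
By definition, the common $\eps$-translation numbers of the family are relatively dense and include a neighborhood of $0$. In particular \eqref{U} holds.

Take a finite smooth partition of unity $\{\chi_j\}$ on $\Ob$, and points $x_j$, with $|c(x,t)-c(x_j,t)|<\eps/3$ for $x\in\operatorname{supp}\chi_j$ and all $t$. Approximate each $c(x_j,\cdot)$ within $\eps/3$ by a trigonometric polynomial $\alpha_j+r_j'$, where $\alpha_j$ is constant, $r_j$ is bounded and $r_j(0)=0$. Then $b=\sum_j\chi_j(\alpha_j+r_j')$ satisfies $\|c-b\|_\infty<\eps$, and
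\[
\mathcal M_b=\sum_j\chi_j(x)\Big(\frac tTr_j(T)-r_j(t)\Big)
\]
has a bounded gradient. This proves \eqref{A}.

Each $\hat b_T$ converges uniformly as $T\to\infty$, hence so does $\hat c_T$, and $G_T(d)$ converges. Finally $t\mapsto\mu(d,c(\cdot,t))$ is almost periodic for every $d\ge0$ by the Lipschitz bound, so $F_T(d)$ converges.
\end{proof}

\section{A Harnack estimate and the complementary results}\label{sec:harnack}

Only in this section do we need pointwise bounds for $\varphi$. They follow from a classical property of the Neumann heat kernel $p_s(x,y)$ of $\dv(A\nabla\,\cdot\,)$ on a smooth bounded domain:
\[
e^{-C/s}\le p_s(x,y)\le Cs^{-N/2}\qquad(x,y\in\Omega,\ 0<s\le1).
\]
This is a weak form of the two-sided Gaussian estimate \cite[Chapter 3]{GS}. The next lemma recovers \cite[Theorem 3.17]{LLW} for $\varphi$.

\begin{lemma}\label{lem:harnack}
There is $C=C(\Omega,A,\gamma)$ such that $\varphi\le C(1+d^{-N/2})$ and $|w|\le\Gamma:=C(1+d^{-1/2})$.
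\end{lemma}

\begin{proof}
Since $|H-c|\le2\gamma$, comparison with the heat equation on $[t-\omega s/d,t]$ shows that $\varphi(x,t)$ is within a factor $e^{\pm2\gamma s/d}$ of $\int_\Omega p_s(x,y)\varphi(y,t-\omega s/d)\dd y$. As $\av\varphi=1$, this gives
\[
e^{-2\gamma s/d-C/s}\le\varphi\le Ce^{2\gamma s/d}s^{-N/2}.
\]
Take $s=\min\{1,\sqrt d\}$ on the left and $s=\min\{1,d\}$ on the right.
\end{proof}

Average Lemma \ref{lem:lower} (with $f=0$) and \eqref{eq:picone} over a compact interval $J$, and minimize over $\zeta$. Lemma \ref{lem:harnack} bounds the end terms, so
\begin{equation}\label{eq:interval}
\fint_J\mu(d,c(\cdot,t))\dd t-\frac{2\omega\Gamma}{|J|}\le\fint_JH\dd t\le\mu\Big(d,\fint_Jc\dd t\Big)+\frac{2\omega\Gamma}{|J|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compl}]
(i) We use the duality argument of \cite[Lemma 3.7]{LLW}. Let $(H_i,\varphi_i)$ be the bundle of $c_i$. Reversing time in the bundle of $c_2(x,-t)$ gives a positive Neumann solution of $-\omega\partial_t\psi-d\dv(A\nabla\psi)+c_2\psi=\tilde H(t)\psi$. Differentiate $\ln\av{\varphi_i\psi}$ for $i=1,2$ and subtract:
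\[
H_1-H_2=\frac{\av{(c_1-c_2)\varphi_1\psi}}{\av{\varphi_1\psi}}+\omega\ddt\ln\frac{\av{\varphi_1\psi}}{\av{\varphi_2\psi}}.
\]
By Lemma \ref{lem:harnack}, $\varphi_1$, $\varphi_2$ and $\psi$ lie between two positive constants. Averaging over $[0,T]$ gives all the claims.

(ii) Cut $J$ into $n$ equal intervals and apply \eqref{eq:interval} to each. Let $\omega\to0$ and then $n\to\infty$, using the uniform continuity of $c$ on $\Ob\times J$.

(iii) Put $\sigma=\omega/\sqrt d$. Consider a sequence of triples $(\omega,d,t_0)$ with $(d,\sigma)\to(0,0)$, where the times $t_0$ are bounded unless \eqref{U} holds. Here $o(1)$ refers to this sequence. Passing to a subsequence, translating time and subtracting a constant, we may assume that $t_0=0$ and $c(\cdot,0)\to m\in C^\delta(\Ob)$ uniformly, with $\min m=0$. Then $c=m+o(1)$ on $\Ob\times[-k\sigma,0]$ for each fixed $k\ge1$. Since $H(0)\ge\min c(\cdot,0)$, it suffices to show that $H(0)\le o(1)$. By Lemma \ref{lem:harnack},
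\begin{equation}\label{eq:small}
\omega\Gamma\le C\sigma,\qquad0\le\omega\ln\|\varphi\|\le o(\sigma).
\end{equation}

\textbf{Step 1.} We show that $\fint_{-\sigma}^0H\dd t\le o(1)$. Let $z$ be the Neumann solution of $\omega\partial_tz-d\dv(A\nabla z)+mz=0$ that equals $\varphi$ at $t=-k\sigma$. The function $\varphi\exp(-\omega^{-1}\int_{-k\sigma}^tH)$ solves the same problem with $c$ in place of $m$, so it is within a factor $e^{\pm o(\sigma)/\omega}$ of $z$ on $[-k\sigma,0]$. Thus, by \eqref{eq:small},
\[
\int_{-k\sigma}^tH\dd s=-\omega\ln\|z(\cdot,t)\|+o(\sigma)\qquad\text{uniformly for }t\in[-k\sigma,0].
\]
The eigenfunction expansion of $z$ shows that $-\ln\|z(\cdot,t)\|$ is concave in $t$. Together with \eqref{eq:interval}, this gives
\[
\fint_{-\sigma}^0H\dd t\le\fint_{-k\sigma}^0H\dd t+o(1)\le\mu(d,m)+\frac{2C}k+o(1).
\]
Now $\mu(d,m)\to0$, and $k$ is arbitrary.

\textbf{Step 2.} We conclude with a weighted estimate in the manner of Agmon \cite{Agmon}. Given $\eta>0$, take a smooth $g\ge0$ that vanishes near $\{m\le\eta\}$ and equals a constant $a>0$ on $E=\{m\ge2\eta\}$. After multiplying $g$ by a small constant, we have $g+|\nabla g|_A^2\le m$. Integrate Lemma \ref{lem:lower} over $[-\sigma,0]$ with $f=(t+\sigma)g$. The potential appearing there is at least $c-g-|\nabla g|_A^2\ge-o(1)$. By Step 1 and \eqref{eq:small},
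\[
\omega\ln\|e^{g/\sqrt d}\varphi(\cdot,0)\|\le\omega\ln\|\varphi(\cdot,-\sigma)\|+\int_{-\sigma}^0H\dd t+o(\sigma)\le o(\sigma).
\]
Hence $\av{\mathbf 1_E\,\varphi(\cdot,0)}\le e^{(o(1)-a)/\sqrt d}\to0$, and $H(0)=\av{c(\cdot,0)\varphi(\cdot,0)}\le2\eta+o(1)$. As $\eta$ is arbitrary, the proof is finished.
\end{proof}

\begin{remark}
The uniformity in $T$ in \cite[Theorem 1.11]{LLW} is stated for $c\in\mathcal C$, while the proof given there assumes (H3). Some uniform regularity in time is indeed required. Let $c=q(x)\cos t^2$ with $q$ smooth and nonconstant. Lemma \ref{lem:lower} with $f=-q\int_t^\infty\cos s^2\dd s$ gives $\underline\lambda_H\ge0$ for all $\omega$ and $d$, whereas $F_T(0)\to-(\max q-\min q)/\pi<0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Mathematical Notes 29, Princeton University Press, 1982.

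\bibitem{BNR} H.~Berestycki, G.~Nadin, and L.~Rossi, Generalized principal eigenvalues for parabolic operators in bounded domains, arXiv:2502.16522 (2025).

\bibitem{BMN} B.~Bogosel, I.~Mazari-Fouquer, and G.~Nadin, Optimisation of space-time periodic eigenvalues, arXiv:2501.02900 (2025).

\bibitem{CCL} R.~S. Cantrell, C.~Cosner, and K.-Y. Lam, Ideal free dispersal under general spatial heterogeneity and time periodicity, {\it SIAM J. Appl. Math.}, {\bf 81} (2021), 789--813.

\bibitem{CL} R.~S. Cantrell and K.-Y. Lam, On the evolution of slow dispersal in multispecies communities, {\it SIAM J. Math. Anal.}, {\bf 53} (2021), 4933--4964.

\bibitem{Davies} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, {\it Amer. J. Math.}, {\bf 109} (1987), 319--333.

\bibitem{Fink} A.~M. Fink, Almost Periodic Differential Equations, Lecture Notes in Mathematics 377, Springer, Berlin, 1974.

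\bibitem{GS} P.~Gyrya and L.~Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, {\it Ast\'erisque}, {\bf 336} (2011).

\bibitem{HP} J.~H\'uska and P.~Pol\'a\v{c}ik, The principal Floquet bundle and exponential separation for linear parabolic equations, {\it J. Dynam. Differential Equations}, {\bf 16} (2004), 347--375.

\bibitem{HMP} V.~Hutson, K.~Mischaikow, and P.~Pol\'a\v{c}ik, The evolution of dispersal rates in a heterogeneous time-periodic environment, {\it J. Math. Biol.}, {\bf 43} (2001), 501--533.

\bibitem{HSV} V.~Hutson, W.~Shen, and G.~T. Vickers, Estimates for the principal spectrum point for certain time-dependent parabolic operators, {\it Proc. Amer. Math. Soc.}, {\bf 129} (2001), 1669--1679.

\bibitem{LLbook} K.-Y. Lam and Y.~Lou, Introduction to Reaction-Diffusion Equations: Theory and Applications to Spatial Ecology and Evolutionary Biology, Springer, Cham, 2022.

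\bibitem{LL} K.-Y. Lam and Y.~Lou, The principal Floquet bundle and the dynamics of fast diffusing communities, {\it Trans. Amer. Math. Soc.}, {\bf 377} (2024), 1--29.

\bibitem{LLW} Y.~Li, Y.~Lou, and Z.-C. Wang, Qualitative properties of the principal Floquet bundle and their applications, arXiv:2609.26385 (2026).

\bibitem{LiuLou} S.~Liu and Y.~Lou, Classifying the level set of principal eigenvalue for time-periodic parabolic operators and applications, {\it J. Funct. Anal.}, {\bf 282} (2022), 109338.

\bibitem{LLPZ} S.~Liu, Y.~Lou, R.~Peng, and M.~Zhou, Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator, {\it Proc. Amer. Math. Soc.}, {\bf 147} (2019), 5291--5302.

\bibitem{Mier} J.~Mierczy\'nski, Estimates for principal Lyapunov exponents: A survey, arXiv:1406.0992 (2014).

\bibitem{MS} J.~Mierczy\'nski and W.~Shen, Time averaging for nonautonomous/random linear parabolic equations, {\it Discrete Contin. Dyn. Syst. Ser. B}, {\bf 9} (2008), 661--699.

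\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.}, {\bf 80} (1958), 931--954.

\end{thebibliography}

\end{document}
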